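\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\PK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bs}{\backslash}
\newcommand{\sm}{\smallsetminus}
\newcommand{\QC}{\Sub_{\mathrm{QC}[\infty]}(G)}
\newcommand{\IQ}{\Sub_{\vert\bullet\bs T\vert\infty}(G)}
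\newcommand{\defin}[1]{\textbf{#1}}

\title{Perfect kernel and dynamics by ping-pong:\\ hyperbolic groups and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azuelos and Gaboriau proved that the infinite index quasiconvex subgroups of a
non-elementary hyperbolic group have perfect closure in the space of subgroups,
and that conjugation is highly topologically transitive on this closure when the
finite radical is trivial. We give a short proof of their theorem, including its
refinement for an arbitrary finite radical. It consists of one game of ping-pong
in the Gromov compactification, during which we keep track of word length. It
quotes no combination theorem and uses neither relative hyperbolicity, nor
Stallings' theorem, nor random walks. The same game proves their theorem on
groups acting on trees.
\end{abstract}

\noindent{\small\textbf{MSC-classification:} 20F67; 20E08; 20F65; 37B05}

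\tableofcontents

\section{Introduction}

The subgroups of a countable group $G$ form a compact metrizable space
$\Sub(G)$, on which $G$ acts by conjugation. Its largest closed subset without
isolated points is the \defin{perfect kernel} $\PK(G)$. One would like to know
which subgroups lie in $\PK(G)$ and how thoroughly conjugation mixes them.
Answers are known for instance for free groups \cite{CGLM,AG}, for
Baumslag-Solitar groups \cite{CGLMS,GLS} and for generalised Baumslag-Solitar
groups \cite{Bontemps}. The purpose of this article is to simplify the proofs of
two general results in the subject, both due to Azuelos and Gaboriau \cite{AG}.

\paragraph{Hyperbolic groups}
For a hyperbolic group $G$, write $\QC$ for the set of its infinite index
quasiconvex subgroups. Our main concern is the following statement.

\begin{theoremintro}[Azuelos-Gaboriau; see Theorem~\ref{thm:hyp}]\label{intro:hyp}
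For every non-elementary hyperbolic group $G$, the closure of $\QC$ is contained
in $\PK(G)$. When $\{\id\}$ is the only finite normal subgroup of $G$,
conjugation is highly topologically transitive on this closure.
\end{theoremintro}

As in \cite{AG}, we connect two subgroups $H,K\in\QC$ by subgroups of the form
\[L=\la H,\gamma K\gamma^{-1}\ra .\]
One has to choose $\gamma$ so that $L$ is quasiconvex, has infinite index and is
close to $H$, while $\gamma^{-1}L\gamma$ is close to $K$.

These requirements are met by separate arguments in \cite[Section~6.2]{AG}. For
quasiconvexity, $G$ is made hyperbolic relative to a maximal elementary
subgroup, and two combination theorems of Mart\'inez-Pedroza \cite{MP} are
applied. For the index, the proof splits according to the number of ends of $G$
and appeals to Stallings' theorem and to results on trees. For closeness, a
further amalgam is formed with an auxiliary virtually cyclic group.

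We obtain all three from one configuration in $G\cup\partial G$. Take an open
set $U$ that is wandering for $H$ and $K$, a closed set $W\subseteq U$, and an
element $\gamma$ such that $\gamma^{\pm1}$ maps the complement of $U$ into $W$.
Spell an element of $L$ from right to left. The partial products bounce between
$W$ and the complement of $U$. These two closed sets are disjoint, so each
letter increases the word length by at least its own length minus a constant.
This one inequality shows that $L$ is undistorted and close to $H$. The index is
infinite because $L$ avoids a neighbourhood of a boundary point of $U\sm W$.

\paragraph{Actions on trees}
When $G$ acts on a tree $T$, write $\IQ$ for the set of subgroups $H$ such that
the graph $H\bs T$ is infinite. Taking half-trees for $U$ and $W$ gives the
second result, without the main technical lemma \cite[Lemma~5.4]{AG} and without
the structure theorem of Bass-Serre theory.

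\begin{theoremintro}[Azuelos-Gaboriau; see Theorem~\ref{thm:tree}]\label{intro:tree}
Let a countable group $G$ act minimally and irreducibly on a tree $T$, in such a
way that some two edges are both fixed by only finitely many elements. Then the
closure of $\IQ$ is contained in $\PK(G)$. When the action on $T$ is faithful,
conjugation is highly topologically transitive on this closure.
\end{theoremintro}

In both settings a non-trivial finite normal subgroup cuts the closure into
finitely many invariant clopen pieces, whose dynamics are also determined in
\cite{AG}. We prove the theorems in that generality.

\paragraph{Related work}
Hull, Minasyan and Osin \cite{HMO} independently proved the dynamical part of
Theorem~\ref{intro:hyp}. They construct transverse loxodromic elements and then
use the work of Abbott and Hull \cite{AH} on random walks. Their theorem covers
more groups and gives a stronger mixing property, which we do not address.

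The ingredients of our proof have classical sources. Ping-pong goes back to the
combination theorems of Klein and Maskit \cite[Chapter~VII]{Maskit}, and adding
up lengths during ping-pong is a familiar way to see that Schottky groups are
undistorted. Combination theorems for quasiconvex subgroups are due to Gromov
\cite[5.3]{Gromov}, Gitik \cite{Gitik}, Arzhantseva \cite{Arz} and
Mart\'inez-Pedroza \cite{MP}, among others. Traaseth and Weisman \cite{TW}
obtain much more general ones from ping-pong configurations for convergence
groups. Wandering open subsets of $\partial G$ are already constructed in the
proof of \cite[Proposition~6.11]{AG}, where they serve to select the elementary
subgroup to which \cite{MP} is applied. Our observation is that such a set, once
extended into $G$, suffices to finish the proof directly. We use no result of
\cite{AG}.

\section{Notation and preliminaries}

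The topology of $\Sub(G)$ is induced by the product topology of $\{0,1\}^G$. In
particular, a sequence of subgroups $L_n\geq H$ tends to $H$ exactly when each
element of $G\sm H$ belongs to only finitely many $L_n$. If
$\cS\subseteq\Sub(G)$ has no isolated point, then neither has $\overline{\cS}$,
so $\overline{\cS}\subseteq\PK(G)$.

An action of $G$ on a topological space is \defin{topologically $r$-transitive}
if, given non-empty open sets $V_1,\dots,V_{2r}$, some $g\in G$ satisfies
$g\cdot V_i\cap V_{r+i}\neq\emptyset$ for all $i\leq r$. It is
\defin{topologically transitive} if this holds for $r=1$, and \defin{highly
topologically transitive} if it holds for all $r$.

Let $N\trianglelefteq G$ be finite. Every element of $G$ has a positive power
that centralises $N$. Given a conjugation invariant set $\cS\subseteq\Sub(G)$, a
subgroup $M\leq N$ and a $G$-conjugacy class $C$ of subgroups of $N$, we put
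\[
\cS_M:=\{H\in\cS\colon H\cap N=M\},\qquad
\cF_C(\cS):=\{H\in\overline{\cS}\colon H\cap N\in C\}.
\]
The map $H\mapsto H\cap N$ is locally constant, so the sets $\cF_C(\cS)$
partition $\overline{\cS}$ into invariant clopen pieces. For $N=\{\id\}$ the
only piece is $\overline{\cS}$.

\section{Generalities on ping-pong in the space of subgroups}

Throughout this section, $N$ is a finite normal subgroup of a countable group
$G$.

\subsection{The ping-pong lemma}

Let $G$ act on a set $X$ with a base point $o$.

\begin{definition}
A subset $U\subseteq X$ is \defin{wandering} for $H\leq G$ if
\[U\cap Ho=\emptyset\qquad\text{and}\qquad
hU\cap U=\emptyset\ \text{ for all } h\in H\sm N.\]
\end{definition}

Note that a subset of a wandering set is wandering.

\begin{lemma}[Ping-pong]\label{lem:pp}
Let $H,K\leq G$ satisfy $H\cap N=K\cap N=:M$, and let $U$ be wandering for both.
Let $W\subseteq U$, and let $\gamma\in G$ centralise $N$ and satisfy
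$\gamma^{\pm1}(X\sm U)\subseteq W$. Put $L:=\la H,\gamma K\gamma^{-1}\ra$.
\begin{enumerate}[(1)]
\item Every element of $L\sm H$ can be written as a word
\begin{equation}\label{eq:word}
a_0\,\gamma\,a_1\,\gamma^{-1}\,a_2\cdots\gamma\,a_{2m-1}\,\gamma^{-1}\,a_{2m},
\qquad m\geq1,
\end{equation}
with $a_i\in H$ for even $i$, $a_i\in K$ for odd $i$, and $a_i\notin N$ for
$0<i<2m$.
\item When the letters of any such word are applied to $o$ from right to left,
each $\gamma^{\pm1}$ is applied to a point of $X\sm U$, and each $a_i$ with
$i<2m$ is applied to a point of $W$. In particular $(L\sm H)o\subseteq HW$.
\item We have $Lo\cap U\subseteq MW$. If $K\neq M$, then $L\neq H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write the element in the alternating form \eqref{eq:word} with $m$ minimal.
If $a_i\in N$ for some $0<i<2m$, then $a_i$ lies in $M\leq H\cap K$ and commutes
with $\gamma$. The subword $a_{i-1}\gamma^{\pm1}a_i\gamma^{\mp1}a_{i+1}$ then
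collapses to the single letter $a_{i-1}a_ia_{i+1}$, contradicting minimality.

(2) The point $a_{2m}o$ lies in $X\sm U$. The letters $\gamma^{\pm1}$ send
$X\sm U$ into $W$, and the letters $a_i$ with $0<i<2m$ send $W$ into $X\sm U$.

(3) The orbit $Ho$ misses $U$, and for $h\in H$ the set $hW$ can meet $U$ only
if $h\in M$. Hence $Lo\cap U\subseteq MW$ by (2). If $k\in K\sm M$, then
$\gamma k\gamma^{-1}o\in W$ by (2), so $\gamma k\gamma^{-1}\notin H$.
\end{proof}

\subsection{From approximations to dynamics}

\begin{proposition}\label{prop:criterion}
Let $\cS\subseteq\Sub(G)$ be conjugation invariant. Suppose that the following
hold for each $M\leq N$.
\begin{enumerate}[(a)]
\item The set $\cS_M$ contains a subgroup other than $M$.
\item For each finite $\cH\subseteq\cS_M$ there is a sequence $(g_n)$ in $G$
such that, for all $H,K\in\cH$ and $\varepsilon=\pm1$, the subgroups
$L_n:=\la H,g_n^{\varepsilon}Kg_n^{-\varepsilon}\ra$ tend to $H$. Moreover, for
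large $n$ they belong to $\cS$, and they differ from $H$ if $K\neq M$.
\end{enumerate}
Then $\overline{\cS}$ has no isolated point. The action on each $\cF_C(\cS)$ is
topologically transitive, and it is highly topologically transitive if $|C|=1$.
\end{proposition}

\begin{proof}
Given $H\in\cS_M$, apply (b) to $\{H,K\}$ with $K$ provided by (a). This shows
that $H$ is not isolated in $\cS$, whence the first assertion.

Fix $M\in C$. Let $V_1,\dots,V_{2r}$ be open subsets of $\cF_C(\cS)$, and assume
for now that each $V_i$ contains some $H_i\in\cS_M$. Applying (b) to
$\{H_1,\dots,H_{2r}\}$, we get for $i\leq r$
\[
L^i_n:=\la H_i,\,g_n^{-1}H_{r+i}\,g_n\ra\longrightarrow H_i,\qquad
g_nL^i_ng_n^{-1}=\la H_{r+i},\,g_nH_i\,g_n^{-1}\ra\longrightarrow H_{r+i}.
\]
For large $n$ all these subgroups lie in $\cS_M\subseteq\cF_C(\cS)$, so
$g_n\cdot V_i\cap V_{r+i}\neq\emptyset$ for every $i\leq r$.

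Every non-empty open subset of $\cF_C(\cS)$ meets $\cS$. If $C=\{M\}$, our
assumption is therefore automatic. In general it holds after replacing each
$V_i$ by a translate, which is harmless when $r=1$.
\end{proof}

\section{Hyperbolic groups}

\subsection{Statement and standard facts}

The following theorem comprises \cite[Theorems~6.1 and~6.2]{AG}.

\begin{theorem}\label{thm:hyp}
Let $G$ be a non-elementary hyperbolic group, let $N$ be its largest finite
normal subgroup, and let $\cS=\QC$. Then $\overline{\cS}$ is perfect, hence
contained in $\PK(G)$. For each $G$-conjugacy class $C$ of subgroups of $N$, the
action on $\cF_C(\cS)$ is topologically transitive, and it is highly
topologically transitive if $|C|=1$.
\end{theorem}

Fix a finite generating set of $G$, with word length $|\cdot|$ and Gromov
product $(x|y):=\frac12(|x|+|y|-|x^{-1}y|)$. We play ping-pong on the Gromov
compactification
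\[X:=G\cup\partial G,\qquad o:=\id.\]
This is a compact metrizable space in which $G$ is open, discrete and dense, and
left multiplication extends to an action by homeomorphisms. The limit set of
$H\leq G$ is $\Lambda(H):=\overline H\cap\partial G$. We call an open subset of
$X$ \defin{large} if it meets $\partial G$. We take for granted only the
following basic facts.

\begin{enumerate}
\item[(H1)] There is $\delta\geq0$ such that, on any two geodesics $[\id,x]$ and
$[\id,y]$ of the Cayley graph, the points at distance $(x|y)$ from $\id$ are at
most $\delta$ apart. If $x_n,y_n\in G$ and $x_n\to\xi\in\partial G$, then
$y_n\to\xi$ if and only if $(x_n|y_n)\to\infty$ \cite[III.H.1 and III.H.3]{BH}.
\item[(H2)] If $x_n\in G$ satisfy $x_n\to\xi\in\partial G$ and
$x_n^{-1}\to\eta\in\partial G$, then $x_nz\to\xi$ uniformly for $z$ in compact
subsets of $X\sm\{\eta\}$ \cite[Theorem~3A]{Tukia}.
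\item[(H3)] If $g$ has infinite order, then $\la g\ra$ is undistorted, and $g^n$
and $g^{-n}$ converge to two distinct fixed points of $g$ in $\partial G$, its
\defin{poles}. Every non-empty open subset of $\partial G$ contains both poles
of some such $g$ \cite[8.1 and 8.2.G]{Gromov}. In particular $\partial G$ has no
isolated point.
\item[(H4)] A subgroup is quasiconvex if and only if it is finitely generated
and undistorted \cite[III.$\Gamma$.3.6]{BH}.
\end{enumerate}

We record two consequences. First, if $A,B\subseteq X$ are disjoint closed sets,
there is a constant $c$ such that
\begin{equation}\label{eq:add}
|x^{-1}y|=|y^{-1}x|\geq|x|+|y|-c
\qquad\text{for all } x\in A\cap G,\ y\in B\cap G.
\end{equation}
Otherwise $(x_n|y_n)\to\infty$ for some $x_n\in A$ and $y_n\in B$, and
compactness and (H1) would produce a point of $A\cap B$.

Second, \emph{$N$ acts trivially on $\partial G$ and is the pointwise stabiliser
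of some finite set $F\subseteq\partial G$.} Indeed, if $a\in N$ then
$|x^{-1}ax|$ is bounded for $x\in G$, so $a$ fixes $\partial G$ by (H1). By
(H2), three distinct boundary points have finite pointwise stabiliser. Adding
finitely many points cuts this stabiliser down to the kernel of the action on
$\partial G$. That kernel is then finite and normal, so it equals $N$.

\subsection{Wandering sets}

\begin{lemma}\label{lem:hyp-wander}
Let $H\in\QC$. Every large open set $O$ contains a large open set that is
wandering for $H$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $O$ contains a boundary point outside $\Lambda(H)$.}
Let $q$ be a quasiconvexity constant for $H$. If $x$ is a shortest element of
the coset $Hx$ and $h\in H$, then (H1) gives
\[|x|=d(x,H)\leq|x|-(x|h)+\delta+q,\]
that is, $(x|h)\leq\delta+q$. There are infinitely many such $x$, so they
accumulate at some $\omega\in\partial G$, and $\omega\notin\Lambda(H)$ by (H1).
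Now let $\xi\in O\cap\partial G$. If $\xi\notin\Lambda(H)$ we are done.
Otherwise choose $h_n\in H$ with $h_n\to\xi$ and
$h_n^{-1}\to\eta\in\Lambda(H)$. By (H2), $h_n\omega\in O$ for large $n$, and
$h_n\omega\notin\Lambda(H)$ because $\Lambda(H)$ is $H$-invariant.

\smallskip\noindent
\textbf{Step 2: finitely many overlaps.}
By Step 1 there is a large open set $U\subseteq O$ with
$\overline U\cap\overline H=\emptyset$. Let $c$ be given by \eqref{eq:add} for
these two closed sets. If $h\in H$ and $hU\cap U\neq\emptyset$, then by density
there is $x\in G$ with $x,hx\in U$. Hence
\[|hx|\geq|h|+|x|-c\qquad\text{and}\qquad|x|\geq|h|+|hx|-c,\]
which forces $|h|\leq c$.

\smallskip\noindent
\textbf{Step 3: removing the overlaps.}
Let $h\in H\sm N$, and choose $g$ with both poles in $U$. By (H2) we have
$g^nF\subseteq U$ for some $n$. The pointwise stabiliser of $g^nF$ is
$g^nNg^{-n}=N$, so $h$ moves a point of $U\cap\partial G$. Shrinking $U$ around
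that point, we get $hU\cap U=\emptyset$. It remains to do this successively for
the finitely many $h\in H\sm N$ with $|h|\leq c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyp}}

\begin{proof}
Fix $M\leq N$. We check the hypotheses of Proposition~\ref{prop:criterion}. For
(a), take an infinite order element $t$ centralising $N$. The subgroup
$\la t\ra M$ meets $N$ in $M$, is quasiconvex by (H3) and (H4), and has infinite
index since $G$ is not virtually cyclic.

For (b), let $\cH\subseteq\cS_M$ be finite. Successive applications of
Lemma~\ref{lem:hyp-wander} give a large open set $U$ that is wandering for every
member of $\cH$. Pick $\zeta\in U\cap\partial G$, and a closed neighbourhood
$W\subseteq U\sm\{\zeta\}$ of another point of $U\cap\partial G$. Choose $g$
with both poles in the interior of $W$, and replace it by a power that
centralises $N$. By (H2),
\[g^{\pm n}(X\sm U)\subseteq W\qquad\text{for all large } n.\]
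We show that $g_n:=g^n$ is as required. Let $H,K\in\cH$ and $\varepsilon=\pm1$.
For large $n$, Lemma~\ref{lem:pp} applies to $\gamma:=g^{\varepsilon n}$ and
$L_n:=\la H,\gamma K\gamma^{-1}\ra$. In particular $L_n\neq H$ if $K\neq M$.

Let $c$ be given by \eqref{eq:add} for the closed sets $W$ and $X\sm U$; it does
not depend on $n$. We have $H\cup K\subseteq X\sm U$ and
$\gamma^{\pm1}=\gamma^{\pm1}o\in W$. Therefore
\begin{align*}
|ax|&\geq|a|+|x|-c&&\text{for } a\in H\cup K\text{ and } x\in W\cap G,\\
|\gamma^{\pm1}y|&\geq|g^n|+|y|-c&&\text{for } y\in G\sm U.
\end{align*}
Write $\ell\in L_n\sm H$ as a word \eqref{eq:word}. It is obtained from $a_{2m}$
by $4m$ left multiplications, and by Lemma~\ref{lem:pp}(2) each of them is of
one of these two kinds. Adding up, we obtain
\begin{equation}\label{eq:key}
|\ell|\ \geq\ \sum_{i=0}^{2m}|a_i|\ +\ 2m\,\bigl(|g^n|-2c\bigr).
\end{equation}
From now on $n$ is so large that $|g^n|\geq2c$.

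\smallskip\noindent
\textbf{Convergence.} By \eqref{eq:key}, all elements of $L_n\sm H$ have length
at least $2(|g^n|-2c)$, which tends to infinity. Thus $L_n\to H$.

\smallskip\noindent
\textbf{Quasiconvexity.} By (H4) there are finite generating sets $S_H$ and
$S_K$ of $H$ and $K$ whose word lengths are at most $\lambda|\cdot|$ for some
$\lambda$. With respect to $S_H\cup\gamma S_K\gamma^{-1}$, the element $\ell$
has length at most $\lambda\sum_i|a_i|$, hence at most $\lambda|\ell|$ by
\eqref{eq:key}. The same bound holds for $\ell\in H$. So $L_n$ is finitely
generated and undistorted, hence quasiconvex.

\smallskip\noindent
\textbf{Infinite index.} As $M$ is finite and fixes $\zeta$, the set $U\sm MW$
is an open neighbourhood of $\zeta$. It misses $L_n$ by Lemma~\ref{lem:pp}(3),
so $\Lambda(L_n)\neq\partial G$. A finite index subgroup comes within bounded
distance of every element of $G$, so its limit set is $\partial G$ by (H1).
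Hence $L_n$ has infinite index.

\smallskip
This establishes (b), and the theorem follows from
Proposition~\ref{prop:criterion}.
\end{proof}

\begin{remark}
We never needed the algebraic structure of $L_n$. It is nevertheless the
expected amalgam $H*_M\gamma K\gamma^{-1}$, since by Lemma~\ref{lem:pp}(2) no
word \eqref{eq:word} fixes $o$.
\end{remark}

\section{Actions on trees}

\subsection{Statement and half-trees}

Trees need not be locally finite, and actions are without inversions. An action
is \defin{minimal} if it preserves no proper subtree, and \defin{irreducible} if
it preserves no vertex, end or line. The following theorem comprises
\cite[Theorems~5.9 and~5.11]{AG}.

\begin{theorem}\label{thm:tree}
Let a countable group $G$ act minimally and irreducibly on a tree $T$, with
kernel $N$. Suppose that $\Stab_G(f_1)\cap\Stab_G(f_2)$ is finite for some edges
$f_1,f_2$, so that $N$ is finite, and let $\cS=\IQ$. Then $\overline{\cS}$ is
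perfect, hence contained in $\PK(G)$. For each $G$-conjugacy class $C$ of
subgroups of $N$, the action on $\cF_C(\cS)$ is topologically transitive, and it
is highly topologically transitive if $|C|=1$.
\end{theorem}

We keep these hypotheses for the rest of the section, and we may assume
$f_1\neq f_2$. Now $X$ is the vertex set of $T$, and $o$ is any vertex. A
\defin{half-tree} is the vertex set of one of the two components obtained by
deleting an open edge.

We use one standard fact: \emph{every edge lies on the axis of a hyperbolic
element.} Indeed, a group fixing no vertex and no end contains a hyperbolic
element \cite{Tits}, and the union of all axes is then an invariant subtree
\cite[Proposition~3.1]{CM}. In particular $T$ has no leaves. So each half-tree
contains half-trees arbitrarily far from its complement, and hence balls of
arbitrarily large radius.

Part (1) of the next lemma is the well-known extreme proximality of the action
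(see e.g.\ \cite{LBMB}).

\begin{lemma}\label{lem:half}
Let $Z$ be a half-tree.
\begin{enumerate}[(1)]
\item Every half-tree $Y$ has a translate contained in $Z$.
\item The half-tree $Z$ contains two disjoint half-trees.
\item The pointwise stabiliser of $Z$ is $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take hyperbolic elements $s$ and $t$ whose axes contain the edges bounding
$Y$ and $Z$ respectively. After inverting them if necessary, the half-trees
$s^nY$ shrink to an end $\alpha$ and the half-trees $t^n(X\sm Z)$ shrink to an
end $\beta$. As $G$ does not fix $\alpha$, we have $b\alpha\neq\beta$ for some
$b\in G$. For large $n$ the sets $bs^nY$ and $t^n(X\sm Z)$ are disjoint, that
is, $t^{-n}bs^nY\subseteq Z$.

(2) Since $T$ is not a line, it has a vertex of degree at least $3$. So some
half-tree contains two disjoint ones, and we apply (1).

(3) The endpoints of $f_1$ and $f_2$ have finite pointwise stabiliser. Adding
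finitely many vertices, we get a finite set whose pointwise stabiliser is $N$.
This set lies in a half-tree, so by (1) it has a translate in $Z$. As $N$ is
normal, the translate also has pointwise stabiliser $N$.
\end{proof}

\subsection{Wandering half-trees}

\begin{lemma}\label{lem:tree-wander}
Let $H\leq G$ be finitely generated with $H\bs T$ infinite. Every half-tree $Z$
contains a half-tree that is wandering for $H$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:half}(2) we may assume $o\notin Z$. Let $T_H$ be the union of
the $H$-translates of the segments $[o,so]$, where $s$ ranges over a non-empty
finite generating set of $H$. It is an $H$-invariant subtree with finite
quotient. So $T_H\neq T$, and the $H$-invariant function $d(\cdot,X\sm T_H)$ is
bounded. As $Z$ contains arbitrarily large balls, $Z\sm T_H\neq\emptyset$.

For $v\in Z\sm T_H$, consider the half-tree
\[Z_v:=\{x\in X\colon v\in[o,x]\}\subseteq Z\sm T_H.\]
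Let $p(x)$ denote the shortest path from a vertex $x$ to $T_H$; it passes
through $v$ when $x\in Z_v$. Each $h\in H$ maps $p(x)$ to $p(hx)$ and preserves
the distance to $T_H$. It follows that $\Stab_H(x)$ fixes $p(x)$ pointwise, and
that $hv=v$ whenever $hZ_v$ meets $Z_v$. Since $Ho\subseteq T_H$, it suffices to
find $v\in Z\sm T_H$ with $\Stab_H(v)\leq N$.

Take $u\in Z\sm T_H$, and let $Y$ be the half-tree bounded by $f_1$ on the side
opposite to $f_2$. By Lemma~\ref{lem:half}(1) we can translate the pair
$(f_1,f_2)$ so that $X\sm Z_u\subseteq Y$. The endpoint $w$ of $f_2$ farther
from $f_1$ then lies in $Z_u$, and $p(w)$ crosses both $f_2$ and $f_1$. Thus
$\Stab_H(w)$ is finite.

We may therefore choose $v\in Z\sm T_H$ with $\Stab_H(v)$ finite of least
possible order. For $x\in Z_v$ the inclusion $\Stab_H(x)\leq\Stab_H(v)$ is then
an equality. So $\Stab_H(v)$ fixes $Z_v$ pointwise, and it lies in $N$ by
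Lemma~\ref{lem:half}(3).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}

\begin{proof}
Each member of $\cS$ is a limit of its finitely generated subgroups, and these
belong to $\cS$. We may thus replace $\cS$ by the set of its finitely generated
members without changing $\overline{\cS}$. Fix $M\leq N$; we check the
hypotheses of Proposition~\ref{prop:criterion}.

For (a), take a hyperbolic element $t$ centralising $N$. The subgroup
$\la t\ra M$ preserves the axis of $t$. As $T$ has no leaves and is not a line,
it has vertices arbitrarily far from this axis. So $\la t\ra M\in\cS_M$.

For (b), let $\cH\subseteq\cS_M$ be finite. Successive applications of
Lemma~\ref{lem:tree-wander} give a half-tree $U$ that is wandering for every
member of $\cH$. Choose disjoint half-trees $U',U''\subseteq U$, and for each
$n$ a half-tree $W_n\subseteq U''$ at distance at least $n$ from $X\sm U$. By
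Lemma~\ref{lem:half} there are disjoint half-trees $A,B\subseteq W_n$ and
$g\in G$ with $g(X\sm A)\subseteq B$. Then $g^k(X\sm A)\subseteq B$ and
$g^{-k}(X\sm B)\subseteq A$ for all $k\geq1$. Let $g_n$ be a positive power of
$g$ centralising $N$, so that $g_n^{\pm1}(X\sm U)\subseteq W_n$.

Let $H,K\in\cH$ and $\varepsilon=\pm1$. Lemma~\ref{lem:pp} applies to the
finitely generated group $L_n:=\la H,g_n^{\varepsilon}Kg_n^{-\varepsilon}\ra$,
and gives $L_n\neq H$ if $K\neq M$. If $\ell\in L_n\sm H$, then $\ell o=hw$ with
$h\in H$ and $w\in W_n$. Since $h^{-1}o\notin U$,
\[d(o,\ell o)=d(h^{-1}o,w)\geq n.\]
Hence $L_n\to H$. Finally $L_no\cap U\subseteq MW_n=W_n$, so the orbit $L_no$
misses the half-tree $U'$. There are thus vertices arbitrarily far from $L_no$,
and $L_n\bs T$ is infinite. This establishes (b) and proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}

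\bibitem{AH}
C.~Abbott and M.~Hull.
Random walks and quasi-convexity in acylindrically hyperbolic groups.
\emph{J. Topol.} 14 (2021), 992--1026.

\bibitem{Arz}
G.~N. Arzhantseva.
On quasiconvex subgroups of word hyperbolic groups.
\emph{Geom. Dedicata} 87 (2001), 191--208.

\bibitem{AG}
P.~Azuelos and D.~Gaboriau.
Perfect kernel and dynamics: from Bass-Serre theory to hyperbolic groups.
\emph{Math. Ann.} 391 (2025), 4733--4789. Numbering refers to arXiv:2308.05954,
version dated October 22, 2024.

\bibitem{Bontemps}
S.~Bontemps.
Perfect kernel of generalized Baumslag-Solitar groups. arXiv:2411.03221.

\bibitem{BH}
M.~R. Bridson and A.~Haefliger.
\emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem{CGLM}
A.~Carderi, D.~Gaboriau and F.~Le~Ma\^itre.
On dense totipotent free subgroups in full groups.
\emph{Geom. Topol.} 27 (2023), 2297--2318.

\bibitem{CGLMS}
A.~Carderi, D.~Gaboriau, F.~Le~Ma\^itre and Y.~Stalder.
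On the space of subgroups of Baumslag-Solitar groups I: perfect kernel and
phenotype. \emph{Rev. Mat. Iberoam.} 41 (2025), 1711--1758.

\bibitem{CM}
M.~Culler and J.~W. Morgan.
Group actions on $\mathbb R$-trees.
\emph{Proc. London Math. Soc.} 55 (1987), 571--604.

\bibitem{GLS}
D.~Gaboriau, F.~Le~Ma\^itre and Y.~Stalder.
On the space of subgroups of Baumslag-Solitar groups II: High transitivity.
arXiv:2410.23224.

\bibitem{Gitik}
R.~Gitik.
Ping-pong on negatively curved groups.
\emph{J. Algebra} 217 (1999), 65--72.

\bibitem{Gromov}
M.~Gromov.
Hyperbolic groups. In \emph{Essays in group theory}, MSRI Publ. 8, Springer,
1987, 75--263.

\bibitem{HMO}
M.~Hull, A.~Minasyan and D.~Osin.
Subgroup mixing and random walks in groups acting on hyperbolic spaces.
arXiv:2407.16069.

\bibitem{LBMB}
A.~Le~Boudec and N.~Matte~Bon.
Subgroup dynamics and $C^*$-simplicity of groups of homeomorphisms.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 51 (2018), 557--602.

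\bibitem{MP}
E.~Mart\'inez-Pedroza.
Combination of quasiconvex subgroups of relatively hyperbolic groups.
\emph{Groups Geom. Dyn.} 3 (2009), 317--342.

\bibitem{Maskit}
B.~Maskit.
\emph{Kleinian groups}. Springer, 1988.

\bibitem{Tits}
J.~Tits.
Sur le groupe des automorphismes d'un arbre. In \emph{Essays on topology and
related topics}, Springer, 1970, 188--211.

\bibitem{TW}
A.~Traaseth and T.~Weisman.
Combination theorems for geometrically finite convergence groups.
arXiv:2305.08011.

\bibitem{Tukia}
P.~Tukia.
Convergence groups and Gromov's metric hyperbolic spaces.
\emph{New Zealand J. Math.} 23 (1994), 157--187.

\end{thebibliography}

\end{document}
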